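\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Effective action for (1+1)-dimensional fermions in an Abelian background with an arbitrary distribution function: the vanishing amplitudes at every order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the real time effective action of massless fermions in $(1+1)$ dimensions in an Abelian background when the occupation numbers $f(k)$ are arbitrary, and determine, separately for each $n\geq 3$, when the $n$-point function vanishes. All these amplitudes are known to vanish in equilibrium. We prove a converse that needs only one of them: if a single even amplitude of order $n\geq4$ vanishes, then $f$ is a Fermi-Dirac distribution. The only assumption on $f$ is that particles and antiparticles have finite density. For distributions with exponentially decreasing tails, we also prove that a single odd amplitude vanishes if and only if $f$ is particle-hole symmetric about some chemical potential. An example shows that decrease faster than every power is not enough for this. With exponential tails, therefore, the effective action of each chirality contains beyond second order either no terms, or exactly the even terms, or all terms. The proof extracts the Kubo-Martin-Schwinger condition from the first singularity of the propagator in imaginary time.
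\end{abstract}

\maketitle

\section{\label{intro}Introduction}

Massless fermions in $(1+1)$ dimensions are one of the few systems in which the effect of a medium on the one loop effective action can be followed to all orders in a background gauge field. In the vacuum the action is quadratic. In a medium the Ward identities allow additional amplitudes supported on the light cone,
\begin{equation}\label{structure}
\Gamma^{\mu_1\cdots\mu_n}\propto\sum_{\eta=R,L}u_\eta^{\mu_1}\cdots u_\eta^{\mu_n}\,
\delta(u_\eta\cdot p_1)\cdots\delta(u_\eta\cdot p_{n-1})\,\widetilde W_{n,\eta},
\qquad u^\mu_{R,L}=(1,\pm1).
\end{equation}
They do not decide whether the coefficients $\widetilde W_{n,\eta}$ are different from zero.

These coefficients were calculated at finite temperature by Das and da Silva \cite{dasilva}, who reported nonzero amplitudes of every even order. Maciel and Perez \cite{maciel} added a chemical potential and reported nonzero odd amplitudes as well. Das and Frenkel \cite{frenkel} then obtained the thermal action in closed operator form, and pointed out that both calculations had dropped terms arising from products of principal values. With these terms included, the equilibrium amplitudes with $n\geq3$ in fact vanish. This is the loop cancellation theorem of Dzyaloshinskii and Larkin \cite{dl,ggm}. Nonzero higher amplitudes thus require a distribution which is not thermal. For an arbitrary distribution, Gutman, Gefen and Mirlin \cite{ggm} expressed the action as a Fredholm determinant of the type found in counting statistics \cite{levitov}, and observed that the higher vertices are then in general nonzero. Their formalism has recently been extended to fractional quantum Hall edges \cite{spanslatt}.

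This leaves open which amplitudes are present for a given distribution. Some information is available when all high orders vanish together. The noncommutative Marcinkiewicz theorem \cite{hegerfeldt} says that a terminating series of connected functions must stop at second order, and the two point functions of fermion loops for which it stops there have been characterized in the theory of the KP hierarchy \cite{abdks}. For a single order there is Baumann's theorem \cite{baumann}: a scalar Wightman field with one vanishing even truncated function is a generalized free field. That theorem concerns the vacuum and does not apply to a medium.

In this paper we answer the question order by order. For one chirality, let $0\leq f(k)\leq1$ be the occupation of the mode of energy $k$, and let $\Delta(k)=f(k)-\theta(-k)$. We always assume that particles and antiparticles have finite density,
\begin{equation}\label{L1}
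\int dk\,|\Delta(k)|<\infty .
\end{equation}
We say that $f$ is \emph{thermal} if $f(k)=1/(e^{\beta(k-\mu)}+1)$ with $0<\beta\leq\infty$ and $\mu$ real. It is \emph{symmetric} if $f(\mu+k)=1-f(\mu-k)$ for some real $\mu$. It has \emph{exponential tails} if $\int dk\,e^{b|k|}|\Delta|<\infty$ for some $b>0$. Equalities between distribution functions hold almost everywhere, and an amplitude is said to vanish if it does so for all momenta. Our result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Fix one integer $n\geq3$.}

\noindent (A) \emph{If $n$ is even, the $n$-point function vanishes if and only if $f$ is thermal.}

\noindent (B) \emph{If $n$ is odd and $f$ has exponential tails, the $n$-point function vanishes if and only if $f$ is symmetric.}

\noindent (C) \emph{For every odd $n$, statement} (B) \emph{becomes false if $\Delta$ is only required to decrease faster than every power.}
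\medskip

The ``if'' parts are the Dzyaloshinskii-Larkin and Furry theorems. The ``only if'' parts, beyond the elementary case $n=3$, and statement (C) are to our knowledge new.

Section \ref{sec-2} describes the model and its propagator. In Sec.~\ref{sec-3} we write down the amplitudes, compare the low orders with \cite{maciel}, and recall the proofs of the ``if'' parts. In Sec.~\ref{sec-4} we prove the converses for exponential tails. In Sec.~\ref{sec-5} we remove this restriction for even $n$ and prove (C). Section \ref{sec-6} contains our conclusions.

\section{\label{sec-2}The model}

In terms of its chiral components, the Lagrangian density $i\bar\psi\gamma^\mu(\partial_\mu+ieA_\mu)\psi$ reads
\begin{equation}
{\cal L}=i\psi_R^\dagger(\partial_0+\partial_1+ieA_R)\psi_R+i\psi_L^\dagger(\partial_0-\partial_1+ieA_L)\psi_L,
\qquad A_{R,L}=A_0\pm A_1 .
\end{equation}
A term $\mu\psi^\dagger\psi$ can be absorbed into a time dependent phase of $\psi$, so we regard the chemical potential as a property of the state. Space is the infinite line. The initial state is the Gaussian state in which the modes are occupied independently with probabilities $f_R(k)$ and $f_L(k)$. Beyond second order the two sectors depend on the independent fields $A_R$ and $A_L$, so an amplitude \eqref{structure} vanishes exactly when both chiral parts do. We therefore treat the right movers and drop the label $R$.

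The free current $J=\,:\!\psi^\dagger\psi\!:$, normal ordered in the vacuum, depends only on $x-t$ and satisfies $[J(x),J(y)]=-\frac{i}{2\pi}\delta'(x-y)$. Since this commutator is a number, time ordering changes the evolution operator only by a phase. With fields $A^{(\pm)}$ on the two branches of the closed time path \cite{dasbook}, one obtains the known form \cite{frenkel,ggm}
\begin{equation}\label{action}
i\Gamma=i\Theta+\sum_{n\geq1}\frac{(-i)^n}{n!}\int d^nx\;W_n(x_1,\ldots,x_n)\,\phi(x_1)\cdots\phi(x_n),
\qquad
\phi(x)=e\int dt\,\big(A^{(+)}-A^{(-)}\big)(t,x+t).
\end{equation}
Here $W_n=\langle J(x_1)\cdots J(x_n)\rangle_c$, while $\Theta$ is quadratic in the fields and independent of the state. We use \eqref{action} as the generating series of the amplitudes. The integrals along light rays in $\phi$ produce the delta functions in \eqref{structure}.

Both orderings of the propagator are boundary values of one function,
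\begin{equation}\label{K}
K(s)=\frac1s+r(s),\qquad r(s)=\int dk\,\Delta(k)\,e^{sk}.
\end{equation}
Namely, $2\pi\langle\psi^\dagger(x)\psi(y)\rangle=K(-i(x-y)+0)$ and $-2\pi\langle\psi(y)\psi^\dagger(x)\rangle=K(-i(x-y)-0)$. By \eqref{L1}, $r$ is bounded and continuous on the imaginary axis. For any $f$ let us define
\begin{equation}\label{beta}
\beta=\sup\Big\{b\geq0:\int dk\,e^{b|k|}|\Delta(k)|<\infty\Big\},
\end{equation}
which is the inverse temperature when $f$ is thermal. If $\beta>0$, then $K$ is holomorphic in $|{\rm Re}\,s|<\beta$ apart from its pole at the origin. Real $s$ corresponds to imaginary time, and there $K$ has a definite sign:
\begin{equation}\label{signs}
K(s)=\int dk\,f(k)\,e^{sk}>0,\qquad K(-s)=-\int dk\,[1-f(k)]\,e^{-sk}<0,\qquad 0<s<\beta .
\end{equation}
We will twice use Landau's theorem \cite{widder}: if the Laplace transform of a nonnegative measure on a half line has a finite abscissa of convergence, then the real point of that abscissa is a singularity of the transform.

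Two operations on the distribution will be useful, the shift and the reflection
\begin{equation}\label{operations}
f(k)\to f(k+\mu),\quad K(s)\to e^{-\mu s}K(s);
\qquad\qquad
f(k)\to1-f(-k),\quad K(s)\to-K(-s).
\end{equation}
Both preserve $\beta$ and the properties of being thermal or symmetric. A distribution is symmetric exactly when a shift makes $K$ odd.

\section{\label{sec-3}N-point functions}

Wick's theorem gives, for $n\geq2$,
\begin{equation}\label{cycle}
W_n=-\Big(\frac{-1}{2\pi}\Big)^nC_n(s_1,\ldots,s_n),\qquad
C_n=\sum_\sigma\prod_{a=1}^nK(s_a-s_{\sigma(a)}),
\end{equation}
where $\sigma$ runs over the $(n-1)!$ cycles of length $n$, and $s_a\to-ix_a$ with ${\rm Re}\,s_1>\cdots>{\rm Re}\,s_n$ in the pole terms. The shift leaves $C_n$ unchanged and the reflection multiplies it by $(-1)^n$.

Let us write the Fourier transform of $W_n$ as $2\pi\delta(\sum p_a)\widetilde W_n$ and put $F=1-2f$. Then \eqref{cycle} becomes
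\begin{equation}\label{momentum}
\widetilde W_n=-\frac1{2^n}\sum_\sigma\int\frac{dk}{2\pi}\prod_{a=1}^n\big[F(k_a)+{\rm sgn}(a-\sigma(a))\big],
\qquad k_1=k,\quad k_{\sigma(a)}=k_a-p_{\sigma(a)} .
\end{equation}
Each product contains a factor $f$ and a factor $1-f$, so the integrals converge by \eqref{L1}.

\subsection{Two-point function}

The lowest orders are
\begin{equation}\label{two}
W_1=\int\frac{dk}{2\pi}\,\Delta(k),\qquad
\widetilde W_2(p)=\int\frac{dk}{2\pi}\,f(k)\,[1-f(k+p)] .
\end{equation}
We have $\widetilde W_2(p)-\widetilde W_2(-p)=p/2\pi$ for every $f$. Thus the two point function never vanishes, and the anomaly does not depend on the distribution. For thermal $f$ one finds $W_1=\mu/2\pi$ and $2\pi\widetilde W_2=p/(1-e^{-\beta p})$.

\subsection{\label{three}Three and four point functions}

For $n\geq3$ the connected function does not depend on the order of the currents, because their commutator is a number. We may therefore average the signs in \eqref{momentum} over all orderings. A product of an odd number of signs averages to zero. The signs of two adjacent lines give $-1/3$, those of two disjoint lines give zero, and the four signs of a square give $1/3$. Numbering the lines along the loop and writing $F_a=F(k_a)$, the products in \eqref{momentum} are replaced by
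\begin{eqnarray}
n=3:&&F_1F_2F_3-\tfrac13(F_1+F_2+F_3),\nonumber\\
n=4:&&F_1F_2F_3F_4-\tfrac13(F_1F_2+F_2F_3+F_3F_4+F_4F_1)+\tfrac13 .\label{low}
\end{eqnarray}

In equilibrium $F=\tanh[\beta(k-\mu)/2]$, and the integrand of \cite{maciel} can be rewritten as $\frac12[\prod{\rm sgn}\,k_a-\prod F_a]+(-1)^n(\mu\to-\mu)$. It thus retains only the first term in each line of \eqref{low}, with its vacuum value subtracted. The effect of the other terms, whose omission was noticed in \cite{frenkel}, is already visible at zero external momenta:
\begin{equation}
\int dk\,(F^3-{\rm sgn}\,k)=\int dk\,(F-{\rm sgn}\,k)=-2\mu,\qquad
\int dk\,(F^4-1)=\frac43\int dk\,(F^2-1)=-\frac{16}{3\beta}.
\end{equation}
They cancel the first term exactly.

A cancellation at special momenta does not imply equilibrium. If $f$ equals $1$ for $k<0$, a constant $c$ for $0<k<V$ and $0$ for $k>V$, then $2\pi\widetilde W_4(0)=Vc(1-c)[1-6c(1-c)]$, which can have either sign or be zero. We will need the full dependence on the arguments.

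For $n=3$ and $\beta>0$ this is easy to use. By \eqref{signs}, $\rho(s)=-K(s)/K(-s)$ is positive and continuous on $(-\beta,\beta)$, with $\rho(-s)=1/\rho(s)$. For $0<z<u<\beta$, the equation $C_3(0,z,u)=0$ is equivalent to $\rho(u)=\rho(z)\rho(u-z)$. If this always holds, then $\rho(s)=e^{2\mu s}$ with real $\mu$, and $e^{-\mu s}K(s)$ is odd. Hence a vanishing three point function implies that $f$ is symmetric.

\subsection{\label{higher}Higher point functions}

Two properties of \eqref{cycle} hold for all $n\geq3$. First, for $\beta>0$ the function $C_n$ has no pole when two of its arguments meet. Indeed, the cycles containing the line $1\to2$ and those containing $2\to1$ have residues $C_{n-1}$ and $-C_{n-1}$ at $s_1=s_2$.

Second, there are no contact terms if all moments of $|\Delta|$ are finite. In that case $g(s)=sK(s)$ is smooth on the imaginary axis. A cycle joins each pair of points at most once, so $C_n\prod_{a<b}(s_a-s_b)$ is smooth. Up to a constant, $W_n$ is this smooth function times the boundary value of $\prod_{a<b}(s_a-s_b)^{-1}$. Thus $W_n$ vanishes as soon as $C_n$ vanishes at distinct points.

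The ``if'' parts of the theorem now follow. For symmetric $f$ we make $K$ odd by a shift. Reversing a cycle then multiplies it by $(-1)^n$, so the odd amplitudes vanish. For thermal $f$, a shift gives $K(s)=(\pi/\beta)/\sin(\pi s/\beta)$. As a function of $s_1$, $C_n$ has period $\beta$, has no poles, and tends to zero as ${\rm Im}\,s_1\to\pm\infty$. It vanishes by Liouville's theorem. For $\beta=\infty$ we have $K=1/s$, and $C_n$ is a rational function without poles which decays at infinity. From \eqref{action} and \eqref{two} we recover the familiar equilibrium action of one chirality,
\begin{equation}\label{equilibrium}
i\Gamma-i\Gamma_{\rm vac}=-\frac{i\mu}{2\pi}\,\tilde\phi(0)-\frac1{4\pi^2}\int_0^\infty dp\,\frac{p\,|\tilde\phi(p)|^2}{e^{\beta p}-1},
\qquad\tilde\phi(p)=\int dx\,e^{-ipx}\phi(x).
\end{equation}

\section{\label{sec-4}Distributions with a vanishing amplitude}

Throughout this section $\beta>0$. If $W_n$ vanishes, then by analytic continuation $C_n=0$ whenever all $|{\rm Re}(s_a-s_b)|<\beta$, and we can work with real arguments. We will show that
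\begin{equation}\label{claim}
C_n\equiv0\quad\Longrightarrow\quad f\mbox{ is thermal, or $n$ is odd and $f$ is symmetric.}
\end{equation}
Since thermal distributions are symmetric, this proves (B), and it proves (A) for exponential tails.

The case $n=3$ was settled in Sec.~\ref{three}. We take $n\geq4$ and use induction, assuming \eqref{claim} at order $n-2$ when $n\geq5$. There is nothing to prove for odd $n$ and symmetric $f$. So we may suppose that \emph{either $f$ is not symmetric, or $n$ is even and $K$ is odd}.

\subsection{Reduction identities}

For a set of points $Z=\{z_1,\ldots,z_l\}$ with $l\geq1$ and two functions $v_1,v_2$, we define the sum over open fermion lines
\begin{equation}
P[v_1,v_2;Z]=\sum_{\tau\in S_l}v_1(z_{\tau(1)})\,K(z_{\tau(1)}-z_{\tau(2)})\cdots K(z_{\tau(l-1)}-z_{\tau(l)})\,v_2(z_{\tau(l)}).
\end{equation}
The lines running from $a$ to $b$ give $P(a,b;Z)=P[K(a-\cdot),K(\cdot-b);Z]$, and we set $P(a,b;\emptyset)=K(a-b)$. In particular $P(a,a;Z)=C_{l+1}(a,Z)$.

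Let $0<|a-b|<\beta$. When an additional point $z$ approaches $a$, only the terms in which it is next to $a$ are singular, so
\begin{equation}\label{residue}
P(a,b;Z\cup\{z\})=-\frac{P(a,b;Z)}{z-a}+O(1),\qquad
P(b,a;Z\cup\{z\})=\frac{P(b,a;Z)}{z-a}+O(1).
\end{equation}
Suppose that $\alpha P(a,b;Z)=\alpha'P(b,a;Z)$ on an open set of configurations of $l\geq1$ points, with $\alpha,\alpha'$ independent of $Z$ and not both zero. The identity continues analytically in $Z$, and \eqref{residue} removes the points one by one. The last two steps give
\begin{equation}\label{last}
\alpha K(a-z)K(z-b)=(-1)^{l-1}\alpha'K(b-z)K(z-a),\qquad
\alpha K(a-b)=(-1)^l\alpha'K(b-a).
\end{equation}
By \eqref{signs}, the second equation shows that $\alpha$ and $\alpha'$ are both nonzero. In particular, $P(a,b;Z)$ never vanishes identically in $Z$. Dividing the first equation by the second, we also find that
\begin{equation}\label{dependent}
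P(a,b;\cdot)\mbox{ and }P(b,a;\cdot)\mbox{ are linearly dependent}\quad\Longrightarrow\quad C_3(a,z,b)=0\mbox{ for all }z .
\end{equation}

\subsection{Finite $\beta$}

We first show that the singularity which limits the strip of analyticity is a pole. Place the $n$ points at $0$, $u$ and $Z$, where $0<u<\beta$ and $Z\subset(0,u)$ has $n-2$ elements. Separating the cycles in which $0$ and $u$ are neighbors, we have
\begin{equation}\label{split}
K(u)\,P(0,u;Z)+K(-u)\,P(u,0;Z)+R(u;Z)=0 .
\end{equation}
The functions $P$ and $R$ depend on $u$ only through $K(\pm(u-z_j))$. They are therefore holomorphic in $u$ in a neighborhood of the interval $(\max Z,\beta]$, including its right endpoint.

If $n$ is even and $K$ is odd, the first two terms of \eqref{split} are equal. We choose $Z$ such that $P(0,u;Z)$ is not identically zero and solve for $K(u)$. If $f$ is not symmetric, Sec.~\ref{three} provides $0<z<u_0<\beta$ with $C_3(0,z,u_0)\neq0$. By \eqref{dependent}, there are two sets $Z\subset(0,u_0)$ for which the two equations \eqref{split} have a nonzero determinant at $u=u_0$. We solve them for $K(u)$ and $K(-u)$. In either case, $K(u)$ and $K(-u)$ continue meromorphically to a neighborhood of $u=\beta$.

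Let $m_\pm\geq0$ be the order of the pole of $K(\pm u)$ at $u=\beta$. After a reflection we may assume $m_+\geq m_-$. Landau's theorem, together with \eqref{beta} and \eqref{signs}, gives $m_+\geq1$. We put
\begin{equation}
\alpha_\pm=\pm\lim_{u\to\beta}(\beta-u)^{m_+}K(\pm u).
\end{equation}
Then $\alpha_+>0$, while $\alpha_->0$ if $m_-=m_+$ and $\alpha_-=0$ otherwise. The leading pole of \eqref{split} gives
\begin{equation}\label{leading}
\alpha_+P(0,\beta;Z)=\alpha_-P(\beta,0;Z),\qquad Z\subset(0,\beta),\quad|Z|=n-2 .
\end{equation}
Now write $Z=Z'\cup\{z\}$ and let $z\to0$. Besides the simple poles of $K(\pm z)$, the left hand side contains the pole of $K(z-\beta)$, of order $m_-$. The right hand side contains that of $K(\beta-z)$, of order $m_+$. At $z=0$, the factor multiplying $K(z-\beta)$ in $P(0,\beta;Z)$ and the factor multiplying $K(\beta-z)$ in $P(\beta,0;Z)$ both equal $C_{n-2}(0,Z')$.

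\emph{Multiple poles.} Suppose that $m_-\geq2$. If $m_-=m_+$, the most singular terms of \eqref{leading} give $-\alpha_+\alpha_-C_{n-2}=\alpha_+\alpha_-C_{n-2}$. If $m_-<m_+$, the right hand side is zero, and the most singular term on the left is a nonzero multiple of $C_{n-2}$. In both cases $C_{n-2}\equiv0$. For $n=4$ this is impossible, since $C_2(0,z)=K(-z)K(z)<0$. For $n\geq5$, \eqref{claim} follows from the induction hypothesis.

\emph{At most a simple pole.} Suppose that $m_-\leq1$. There is then a constant $\zeta$ such that
\begin{equation}\label{v}
v(z)=K(z-\beta)+\zeta K(z)
\end{equation}
is regular at $z=0$. We will show that $v\equiv0$. Defining $T(Z)=P[K(-\,\cdot),v;Z]$, we have
\begin{equation}\label{T}
P(0,\beta;Z)=T(Z)-\zeta\,C_{|Z|+1}(0,Z),\qquad
T(Z'\cup\{z\})=-\frac{T(Z')}{z}+O(1)\quad(Z'\neq\emptyset).
\end{equation}

If $\alpha_-=0$, then \eqref{leading} says that $T(Z)=\zeta C_{n-1}(0,Z)$. The right hand side has no pole at $z=0$, because $n-1\geq3$. So $T$ vanishes on sets of $n-3$ points. Repeating the reduction down to one point gives $K(-z)v(z)=0$, and hence $v\equiv0$.

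If $\alpha_->0$, then $m_+=m_-=1$ and $\zeta=\alpha_-$. The function $\bar v(z)=K(\beta-z)+\alpha_+K(-z)$ is also regular at $z=0$. With $\bar T(Z)=P[\bar v,K;Z]$ we have
\begin{equation}\label{Tbar}
P(\beta,0;Z)=\bar T(Z)-\alpha_+C_{|Z|+1}(0,Z),\qquad
\bar T(Z'\cup\{z\})=\frac{\bar T(Z')}{z}+O(1)\quad(Z'\neq\emptyset).
\end{equation}
The closed loops cancel in \eqref{leading}, leaving $\alpha_+T=\alpha_-\bar T$. Taking residues, we obtain
\begin{equation}\label{TT}
\alpha_+T(Z)=(-1)^{n-j}\alpha_-\bar T(Z),\qquad|Z|=j,\quad1\leq j\leq n-2 .
\end{equation}
In terms of $h=v/K$, the equation with $j=1$ reads
\begin{equation}\label{j1}
(-1)^n\alpha_-\bar v(z)=-\alpha_+h(z)K(-z).
\end{equation}
Substituting this in the equation with $j=2$ gives
\begin{equation}\label{j2}
[h(y)+h(z)]\,C_3(0,y,z)=0 .
\end{equation}
If $f$ is not symmetric, then $C_3\not\equiv0$, and \eqref{j2} forces $h\equiv0$ by analyticity. If $n$ is even and $K$ is odd, then $\alpha_+=\alpha_-$ and $\bar v=-v$ by definition, whereas \eqref{j1} says that $\bar v=v$. Thus $v\equiv0$ in all cases.

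The equation $v\equiv0$ is the Kubo-Martin-Schwinger condition. By \eqref{signs} it requires $\zeta>0$, and it reads
\begin{equation}
\int dk\,e^{zk}\big\{[1-f(k)]e^{-\beta k}-\zeta f(k)\big\}=0,\qquad0<z<\beta .
\end{equation}
Uniqueness of the Laplace transform gives $f(k)=1/(1+\zeta e^{\beta k})$. So $f$ is thermal, with $\zeta=e^{-\beta\mu}$.

\subsection{Infinite $\beta$}

Now $sK(s)$ is entire, and we use its growth in place of a singularity. Let $k_+$ be the essential supremum of the set where $f>0$, and $k_-$ the essential infimum of the set where $f<1$. Then $k_-\leq k_+$. Equality means that $f$ is a step function, which is thermal. We will show that $k_-<k_+$ leads to a contradiction.

By \eqref{signs}, $\ln|K(\pm y)|$ is convex for $y>0$, and $y^{-1}\ln|K(\pm y)|\to\pm k_\pm$ as $y\to\infty$. Its derivative therefore has the same limit. For fixed real $x\neq0$ it follows that
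\begin{equation}\label{ratios}
\frac{K(y-x)}{K(y)}\to e^{-k_+x},\qquad\frac{K(x-y)}{K(-y)}\to e^{k_-x}\qquad(y\to\infty),
\end{equation}
where the limit is $0$ or $\infty$ if $k_\pm$ is infinite. Singling out one point $y$ and taking the others to be $x_1<\cdots<x_{n-1}$, we can write $C_n=0$ as
\begin{equation}\label{far}
\sum_{a\neq b}D_{ab}(y)\,P(x_a,x_b;Z_{ab})=0,\qquad D_{ab}(y)=-K(y-x_a)K(x_b-y).
\end{equation}
Here $Z_{ab}$ consists of the remaining $x$'s, and $D_{ab}>0$ for large $y$. There are three cases.

\emph{Exactly one of $k_\pm$ is infinite.} After a reflection, $k_+=\infty$ and $k_-$ is finite. We divide \eqref{far} by $K(y-x_1)K(-y)$ and let $y\to\infty$. Only the terms with $a=1$ survive, so $P[K(x_1-\cdot),e^{k_-(\cdot)};Z]=0$ for $Z=\{x_2,\ldots,x_{n-1}\}$. Taking residues at $x_1$ as in \eqref{residue} reduces this to $K(x_1-z)e^{k_-z}=0$, which contradicts \eqref{signs}.

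\emph{Both are infinite.} By \eqref{ratios}, $D_{ab}/D_{12}\to0$ if $b\geq3$, and $D_{ab}/D_{21}\to0$ if $a\geq3$. Fix $x_1<x_2$ and choose a sequence $y\to\infty$ along which $D_{12}/(D_{12}+D_{21})$ has a limit $\alpha\in[0,1]$. This limit does not depend on the other points, and \eqref{far} gives
\begin{equation}
\alpha P(x_1,x_2;Z)+(1-\alpha)P(x_2,x_1;Z)=0,\qquad|Z|=n-3 .
\end{equation}
For even $n$, the second equation in \eqref{last} becomes $\alpha K(x_1-x_2)=(1-\alpha)K(x_2-x_1)$, which contradicts \eqref{signs}. For odd $n$, \eqref{dependent} gives $C_3\equiv0$, since $x_1<x_2$ were arbitrary. Then $f$ is symmetric, contrary to our assumption.

\emph{Both are finite.} After a shift, $k_\pm=\pm\kappa$ with $\kappa>0$, so that $|K(y)K(-y)|\to\infty$. Let $m=\lfloor n/2\rfloor$. We place $m$ points at $y+y_j$ and the other $n-m$ at $x_a$, and let $y\to\infty$ with $y_j$ and $x_a$ fixed. A cycle which passes $j$ times in each direction between the two groups is $O(|K(y)K(-y)|^j)$. Therefore only the cycles with the maximal value $j=m$ contribute to the limit of $C_n/[K(y)K(-y)]^m$.

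For even $n$ these cycles alternate between the groups. By \eqref{ratios}, each contributes the same positive number $\exp[2\kappa(\sum y_j-\sum x_a)]$, so $C_n\not\equiv0$. For odd $n$ each of them has exactly one line joining two of the $x$'s, and every ordered pair occurs equally often. Removing a common positive factor, we obtain
\begin{equation}
\sum_{a<b}e^{\kappa(x_a+x_b)}S(x_a-x_b)=0,\qquad S(s)=K(s)+K(-s).
\end{equation}
Since $S$ is entire, the points may coincide. Setting all $x_a=0$ gives $S(0)=0$, and setting all but one equal to zero then gives $S\equiv0$. So $f$ is symmetric, again contrary to our assumption. This completes the proof of \eqref{claim}.

\section{\label{sec-5}Distributions without exponential tails}

\subsection{Even amplitudes}

Let $n\geq4$ be even, and assume only \eqref{L1} and $W_n=0$. We will show first that all moments of $|\Delta|$ are finite, and then that $\beta>0$. Statement (A) then follows from \eqref{claim}. Both steps use the inequality $k\Delta(k)\geq0$.

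Take distinct real numbers $u_1,\ldots,u_n$, and write $u_{ab}=u_a-u_b$. At the points $s_a=i\epsilon u_a$, the equation $C_n=0$ reads
\begin{equation}\label{scaled}
\sum_\sigma\prod_a\Big[\frac1{u_{a\sigma(a)}}+i\epsilon\,r(i\epsilon u_{a\sigma(a)})\Big]=0,\qquad\epsilon\mbox{ real}.
\end{equation}
The term without $r$ is the vacuum loop, which vanishes. The coefficient of $i\epsilon\,r(i\epsilon u_{ab})$ in the linear term is the sum $w_{ab}$ over open lines from $u_b$ to $u_a$ through the other points, formed with the vacuum propagator $1/s$. It is a rational function of the $u$'s, and it is not identically zero by \eqref{last}. Since each line has $n-1$ factors, $w_{ba}=-w_{ab}$. Hence
\begin{equation}\label{linear}
\sum_{a>b}w_{ab}\,\omega(\epsilon u_{ab})=\epsilon\,Q(\epsilon),\qquad
\omega(\epsilon)=\frac{r(i\epsilon)-r(-i\epsilon)}{2i}=\int dk\,|\Delta(k)|\sin(\epsilon|k|),
\end{equation}
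where $Q$ is a polynomial in $\epsilon$ and the $r(i\epsilon u_{ab})$, with coefficients rational in the $u$'s.

\emph{All moments are finite.} Suppose, on the contrary, that
\begin{equation}
I(\nu)=\int_{|k|>1}dk\,|k|^\nu|\Delta(k)|
\end{equation}
has a finite abscissa of convergence $\nu_0\geq0$. By Landau's theorem in the variable $\ln|k|$, $I$ is singular at $\nu_0$. Choose $\xi=0$ if $\nu_0=0$, and $\max(0,\nu_0-1)<\xi<\nu_0$ otherwise. The moment of order $\xi$ is finite, and $|e^{ix}-\sum_{0\leq j<\xi}(ix)^j/j!|\leq{\rm const}\,|x|^\xi$. Thus $r(i\epsilon)$ equals a polynomial plus $O(|\epsilon|^\xi)$, and the right hand side of \eqref{linear} is controlled to one more order:
\begin{equation}\label{expansion}
\epsilon\,Q(\epsilon)=\sum_{1\leq j<\xi+1}q_j(u)\,\epsilon^j+O(|\epsilon|^{\xi+1}).
\end{equation}
The $q_j$ are rational functions. Only odd $j$ occur, because the left hand side of \eqref{linear} is odd in $\epsilon$.

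For $-1<{\rm Re}\,\nu<0$ we have
\begin{equation}\label{mellin}
\int_0^1\frac{d\epsilon}{\epsilon^{\nu+1}}\,\omega(\epsilon)=\chi(\nu)I(\nu)+N(\nu),\qquad
\chi(\nu)=\int_0^\infty\frac{dt\,\sin t}{t^{\nu+1}}=\frac{\pi}{2\,\Gamma(1+\nu)\cos(\pi\nu/2)} .
\end{equation}
The remainder $N$ is meromorphic in ${\rm Re}\,\nu>-1$, with at most simple poles at the positive odd integers. Indeed, the region $|k|\leq1$ contributes an odd entire function to $\omega$. For $|k|>1$, one integration by parts shows that $\int_1^\infty d\epsilon\,\epsilon^{-\nu-1}\sin(\epsilon|k|)$ is holomorphic in ${\rm Re}\,\nu>-1$ and locally bounded there, uniformly in $k$.

We apply the transform \eqref{mellin} to \eqref{linear}. Replacing $\omega(\epsilon)$ by $\omega(\epsilon u_{ab})$ multiplies its transform by ${\rm sgn}(u_{ab})|u_{ab}|^\nu$ and adds an entire function. Therefore
\begin{equation}\label{continued}
\lambda(\nu;u)\,I(\nu)=\frac1{\chi(\nu)}\Big[\sum_j\frac{q_j(u)}{j-\nu}+H(\nu;u)-\lambda(\nu;u)N(\nu)\Big],\qquad
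\lambda(\nu;u)=\sum_{a>b}w_{ab}\,{\rm sgn}(u_{ab})|u_{ab}|^\nu,
\end{equation}
where $H$ is holomorphic in ${\rm Re}\,\nu<\xi+1$. The function $1/\chi$ is entire and has simple zeros at the positive odd integers. So the right hand side is holomorphic in $-1<{\rm Re}\,\nu<\xi+1$, a strip which contains $\nu_0$. As $I$ is singular at $\nu_0$, we must have $\lambda(\nu_0;u)=0$ for all $u$.

Now let $u_2$ pass through $u_1$, with the other points fixed and generic. Every term of $\lambda$ except the one containing $w_{21}$ is meromorphic in $t=u_{21}$ near $t=0$, and $w_{21}$ is a nonzero rational function. Hence ${\rm sgn}(t)|t|^{\nu_0}$ is meromorphic at $t=0$, which means that $\nu_0$ is an odd integer. In that case
\begin{equation}
\partial_\nu\lambda(\nu_0;u)=\sum_{a>b}w_{ab}\,u_{ab}^{\nu_0}\ln|u_{ab}| .
\end{equation}
The same argument shows that this is not a rational function of the $u$'s. In particular it is nonzero for some $u$, so by \eqref{continued} the singularity of $I$ is a simple pole. Evaluating \eqref{continued} at $\nu=\nu_0$ for arbitrary $u$ then shows that $\partial_\nu\lambda(\nu_0;u)$ is a constant multiple of the rational function $q_{\nu_0}(u)$. This contradiction proves that all moments are finite.

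\emph{The tails are exponential.} After a shift we may assume that $\int dk\,\Delta=0$. The function $g(s)=1+sr(s)$ is smooth on the imaginary axis, and its Taylor coefficients are
\begin{equation}
g_0=1,\qquad g_1=0,\qquad g_j=\frac1{(j-1)!}\int dk\,k^{j-1}\Delta(k).
\end{equation}
They are nonnegative for even $j$. For odd $j\geq3$, the Cauchy-Schwarz inequality gives $g_j^2\leq\frac{j}{j-1}\,g_{j-1}g_{j+1}$, and so $|g_j|t^j\leq g_{j-1}t^{j-1}+g_{j+1}t^{j+1}$ for $t>0$. For even $l$ it follows that
\begin{equation}\label{oddeven}
\sum_{j=2}^l|g_j|t^j\leq3E_l(t),\qquad E_l(t)=g_2t^2+g_4t^4+\cdots+g_lt^l .
\end{equation}

Fix $u_1=0$ and $u_n=1$, and choose the other points in $(0,1)$ so that $w_{n1}\neq0$. All pairs other than $(n,1)$ have $|u_{ab}|<1$, so $\lambda(j-1;u)\to w_{n1}$ as $j\to\infty$. Each bracket in \eqref{scaled} equals $g(i\epsilon u_{a\sigma(a)})/u_{a\sigma(a)}$. For even $j$, the coefficient of $(i\epsilon)^j$ in \eqref{scaled} is thus $2\lambda(j-1;u)g_j$ plus products of lower coefficients. Because $g_1=0$, the coefficient $g_{j-1}$ does not occur in these products. Hence there are a constant $M$ and an even $j_0$ such that
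\begin{equation}
g_j\leq M\sum_{\substack{j_1+\cdots+j_n=j\\ 0\leq j_a\leq j-2}}|g_{j_1}\cdots g_{j_n}|\qquad\mbox{for all even }j>j_0 .
\end{equation}
Every product here has at least two nonzero indices. Multiplying by $t^j$, summing and using \eqref{oddeven}, we obtain for even $l\geq j_0$
\begin{equation}\label{majorant}
E_{l+2}\leq E_{j_0}+M\big[(1+3E_l)^n-1-3nE_l\big].
\end{equation}
Choose $\eta>0$ so small that $M[(1+3\eta)^n-1-3n\eta]\leq\eta/2$, and then $t>0$ so small that $E_{j_0}(t)\leq\eta/2$. By induction, \eqref{majorant} gives $E_l(t)\leq\eta$ for all $l$. Monotone convergence then yields
\begin{equation}
t\int dk\,|\Delta(k)|\sinh(t|k|)=\lim_{l\to\infty}E_l(t)\leq\eta .
\end{equation}
Thus $\beta>0$, and (A) is proved.

\subsection{Odd amplitudes}

To prove (C), fix an odd $n\geq3$ and a number $\Lambda>n$. Let $\varphi(k)$ be an even, nonnegative Schwartz function of unit integral whose Fourier transform $\tilde\varphi$ is supported in $[-1,1]$. Consider
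\begin{equation}
f(k)=\int_k^\infty dq\,\varphi(q)\,(1+\sin\Lambda q).
\end{equation}
This function decreases from $1$ to $0$, and $\Delta$ decreases faster than every power. The probability density $-f'$ has mean zero, since $\tilde\varphi$ vanishes near $\pm\Lambda$. Its only possible center of symmetry is therefore $\mu=0$. But $-f'$ is not even, so $f$ is not symmetric.

An integration by parts in \eqref{K} gives
\begin{equation}
g(ix)=\tilde\varphi(x)+\frac i2\,\tilde\varphi(x-\Lambda)-\frac i2\,\tilde\varphi(x+\Lambda),
\end{equation}
with $\tilde\varphi$ real and even. Let us expand the product of the $n$ factors $g$ around a cycle, and consider a term which uses the second summand $n_+$ times and the third $n_-$ times. The arguments $x$ add up to zero, so the term vanishes unless $|n_+-n_-|\Lambda\leq n$. This requires $n_+=n_-$, and the product is therefore real. Reversing the cycle replaces the product by its complex conjugate, while the $n$ denominators in $K=g/s$ change sign. The cycles thus cancel in pairs. By Sec.~\ref{higher} there are no contact terms, so $W_n=0$. This proves (C).

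\section{\label{sec-6}Conclusions}

We have studied which terms occur in the effective action of $(1+1)$-dimensional massless fermions in an Abelian background when the distribution function is arbitrary. For each chirality with exponential tails there are exactly three possibilities. If $f$ is thermal, the action is the quadratic expression \eqref{equilibrium}. If $f$ is symmetric but not thermal, every even amplitude is nonzero and every odd amplitude with $n\geq3$ vanishes. If $f$ is not symmetric, every amplitude with $n\geq2$ is nonzero. No single order can be removed by a special choice of the distribution. The patterns reported in \cite{dasilva} and \cite{maciel} are the second and third of these, and both occur only out of equilibrium.

The result for even orders holds at any finite density, so the vanishing of any one even amplitude with $n\geq4$ is a complete test of equilibrium for a homogeneous Gaussian state of one chirality. The result for odd orders needs a condition on the tails, as our example shows, and we have not classified the vanishing odd amplitudes when that condition fails.

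\end{document}
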